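\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}\newcommand{\cN}{{\mathcal N}}
\newcommand{\bx}{{\boldsymbol x}}\newcommand{\br}{{\boldsymbol r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\sg}{\operatorname{sg}}
\newcommand{\sign}{\operatorname{sign}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

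\begin{document}
\title{On refined count of tropical curves\\ with many multivalent vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shustin's refined cuspidal invariant counts rational plane tropical curves with at most one unmarked vertex of valency greater than three. We extend it to any number of such vertices and to any genus. In genus zero the new multiplicities are given by a closed formula. The count is taken after an infinitesimal perturbation of slopes, which allows parallel edges to meet at infinity. We prove that without these contributions there is no locally invariant extension by vertex multiplicities, even for two four-valent vertices.
\end{abstract}

{\it MSC-2020}: 14N10, 14T90, 53D17

\section*{Introduction}
Block and G\"ottsche \cite{BG} replaced Mikhalkin's multiplicity of a trivalent vertex by a quantum integer. Itenberg and Mikhalkin \cite{IM} proved that the resulting count of plane tropical curves does not depend on the point constraints. For rational curves one can also prescribe the valencies of marked vertices \cite{GS,BS}, and these invariants have a Gromov-Witten interpretation \cite{KSU}. In positive genus, marked trivalent vertices were treated for elliptic curves in \cite{SS}, and for any genus in \cite{SSi1} when there is only one of them or the points are in a special position; see also \cite{SSi2}.

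Unmarked vertices of higher valency come from cuspidal curves \cite{GSh}. Shustin defined their refined multiplicity and proved invariance for rational curves with at most one such vertex \cite[Theorem 2.7]{Sh}. He observed that invariance fails for several vertices, and left open how to correct the multiplicity \cite[Remark 2.6]{Sh}. (The other invariant of \cite{Sh}, for curves in higher dimension, was generalized by Blomme \cite{Bl} and is not considered here.)

Our main result, Theorem \ref{main}, removes both restrictions: the number of multivalent vertices and the genus are arbitrary. The generating function of Shustin's multiplicities is the arithmetic mean of a certain series over a segment, and in genus zero the correction consists in taking the harmonic mean instead. The added terms vanish when the refinement parameter equals $1$. In positive genus we also need multiplicities for vertices of positive genus. These are constructed by a recursion which involves choices, and we have no closed formula for them.

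We count curves after an infinitesimal perturbation of slopes. For rational curves whose degree has no collinear partial sums, this is the ordinary count. In general it includes limits of curves with vertices escaping to infinity, and Theorem \ref{nogo} shows that they cannot be omitted. In positive genus we count a larger class of graphs than \cite{SSi1}, so the obstruction found in the appendix of that paper does not apply.

The link between Block-G\"ottsche multiplicities and the quantum torus is known from \cite{FS,Ma}, and Lanzat and Polyak \cite{LP} derived invariance, for arbitrary real slopes, from the Jacobi identity. We replace the Lie bracket by a nonlinear Poisson bracket. To handle cycles we use the convolution identity for webs of Gaiotto, Moore and Witten \cite{GMW} (see also \cite{KKS}), with graphs acting on polyvector fields as in Kontsevich's work \cite{Ko}. The passage to large matrices in Lemma \ref{lift} follows the idea of Loday, Quillen and Tsygan \cite{LQ}.

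\section{Marked plane tropical curves and their stable count}\label{s1}
For $a,b\in\R^2$ put $a\wedge b=\det(a,b)$.

\smallskip
{\bf(1)} By a {\it graph} we mean a finite connected graph $G$ with ends and with oriented finite edges $e=(e^-\to e^+)$, $e^-\ne e^+$; the word {\it edge} refers to the latter. Each end has a directing vector in $\Z^2$. Each edge carries a vector $c_e\in\Z^2$, and its directing vectors at $e^-$ and $e^+$ are $c_e$ and $-c_e$. At every vertex the directing vectors sum to zero. Given nonzero vectors $v_e\in\R^2$, a {\it realization} of $G$ is a map $h$ from the vertices to $\R^2$ with $h(e^+)-h(e^-)\in\R_{>0}v_e$ for all $e$. It annihilates the linear forms
$$L_e(h)=(h(e^+)-h(e^-))\wedge v_e\ .$$
For $v_e=c_e$, realizations are ordinary plane tropical curves.

We take instead $v_e=c_e+\eps_ec_e^\perp$, where $\perp$ is the rotation by $\pi/2$. If $c_e=0$, which happens only in auxiliary arguments, we use $\pm(1,0)$ in place of $c_e$ in this formula. A {\it perturbation scheme} is a choice of these signs $\pm$, of the signs of all $\eps_e$, and of a linear order $e',e'',\dots$ on the edges. Given a scheme, we take generic $\eps_e$ with $1\gg|\eps_{e'}|\gg|\eps_{e''}|\gg\cdots$.

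Apply Sard's theorem to the map sending $h$ to the directions of the vectors $h(e^+)-h(e^-)$. It shows that, for generic $\eps$,
\begin{equation}\text{\it if a realization exists, the forms $L_e$ are linearly independent.}\label{gen}\end{equation}
The same holds for the linear parts of the $L_e$ when some vertices are fixed, or move affinely with one additional variable. We assume (\ref{gen}) for all subgraphs and quotients of the graph at hand. Translations and dilations preserve realizations. Hence a realizable graph with $k\ge2$ vertices has at most $2k-3$ edges.

\begin{lemma}\label{fin}
If $G$ is realizable for arbitrarily small $\eps$, then $\|c_e\|\le\sum\|a\|$ for each edge $e$, where $a$ runs over the directing vectors of the ends.
\end{lemma}

{\bf Proof.} Let $l$ be a linear function vanishing on no nonzero $c_e$. For small $\eps$, the numbers $l(v_e)$ and $l(c_e)$ have the same sign whenever $c_e\ne0$. Cut a realization by a generic level line of $l$, and sum the balancing conditions on one side. We get $\sum|l(c_e)|\le\sum|l(a)|$, the first sum being over the edges crossing the line. Every edge with $c_e\ne0$ crosses such a line, and the admissible $l$ are dense. \proofend

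{\bf(2)} Let $\Delta\subset\Z^2\setminus\{0\}$ be a finite nonempty multiset with zero sum, and let $n\ge1$. An {\it $n$-marked type} of degree $\Delta$ is a graph whose ends are directed by $\Delta$, with all $c_e\ne0$, and such that
\begin{itemize}
\item $n$ distinct vertices $p_1,\dots,p_n$ are marked and have no incoming edges;
\item every other vertex has exactly two incoming edges;
\item every vertex $V$ is assigned a genus $g_V\in\Z_{\ge0}$.
\end{itemize}
Ends count as outgoing. A bivalent marked vertex represents a marked point on an edge. The genus of the type is $b_1(G)+\sum g_V$. If there are $m$ unmarked vertices, then there are $2m$ edges and $b_1(G)=m-n+1$. We number the edges so that the two edges entering an unmarked vertex $V$ are consecutive, and denote their directing vectors at $V$ by $a_V,b_V$.

\begin{definition}
Let $\bx=(x_1,\dots,x_n)$ be distinct points of $\R^2$. To a perturbation scheme assign $0$ if the type $G$ has no realization with $h(p_j)=x_j$ for all $j$. Otherwise assign the sign of the determinant of the $2m$ forms $L_e$ with respect to the positions of the unmarked vertices. The stable sign $\sg_\bx(G)$ is the average of these numbers over all schemes.
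\end{definition}

By (\ref{gen}) and Cramer's rule, the number assigned to a scheme is determined by the signs of finitely many polynomials in $\eps$. Each nonzero polynomial has the sign of its dominant monomial, so this number is well defined. By Lemma \ref{fin}, only finitely many $n$-marked types of a given degree and genus have a nonzero stable sign.

\begin{lemma}\label{tree}
Let $G$ be a tree with $a_V\wedge b_V\ne0$ for all unmarked $V$, and let $\bx$ be generic. Then $\sg_\bx(G)=\prod_V\sign(a_V\wedge b_V)$ if an ordinary tropical curve of type $G$ passes through $\bx$, and $\sg_\bx(G)=0$ otherwise.
\end{lemma}

{\bf Proof.} Order the vertices compatibly with the orientation. At $\eps=0$ the matrix of the $L_e$ is block triangular, and its diagonal blocks have determinants $a_V\wedge b_V$. So the equations $L_e=0$ have a unique solution, continuous in $\eps$. The edge lengths of a tree can be prescribed arbitrarily. Hence at $\eps=0$ the signed lengths are nonzero linear forms in $\bx$, and they keep their signs for small $\eps$. \proofend

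The curves counted in \cite{Sh} are of this kind, with their regular orientation \cite[Lemma 2.3]{Sh}. Call $\Delta$ {\it nonresonant} if $\sum_{a\in I}a\wedge\sum_{b\in J}b\ne0$ for all disjoint nonempty $I,J\subset\Delta$ with $I\cup J\ne\Delta$. For such $\Delta$, Lemma \ref{tree} applies to all trees without bivalent unmarked vertices.

\begin{example}
Suppose the only two edges of $G$ go from $p_1$ and $p_2$, in this order, to an unmarked vertex, and their vectors are positive multiples of $(1,0)$. If $x_1$ is higher than $x_2$, the perturbed rays meet exactly when $\eps_1<\eps_2$. The meeting point tends to infinity, and $\sg_\bx(G)=1/2$.
\end{example}

{\bf(3)} We need two more signs for graphs with numbered edges. Both are averages over schemes, and a scheme contributes $0$ when the required realization does not exist.

A graph $H$ with $k\ge2$ vertices and $2k-3$ edges is called {\it taut}. If it is realizable, its realizations form a ray in $W_H=(\R^2)^k/\R^2$, which we orient as a complex vector space. Let $\rho_H$ be a linear form positive on this ray. We define $\sg(H)$ by the sign of the basis $((L_e)_e,\rho_H)$ of $W_H^*$. For a single edge, $\sg(H)=1$.

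Next, let $\bx(\tau)$, $0\le\tau\le1$, be a straight segment of configurations of distinct points. Let $G'$ have $n$ marked vertices, $m'$ unmarked vertices and $2m'+1$ edges. If $G'$ has a realization through some $\bx(\tau)$, we define $\sg'(G')$ by the sign of the determinant of the $L_e$ with respect to the unmarked vertices and $\tau$.

For an induced subgraph $H\subset G$, let $G/H$ be its contraction. Let $\delta(H)$ be the sign of the shuffle which puts the edges of $G/H$ before those of $H$. Part (a) below is the convolution identity of \cite{GMW} in our setting.

\begin{lemma}\label{wall}
(a) If $G$ has $k\ge3$ vertices and $2k-4$ edges, then
$$\sum_H\delta(H)\sg(G/H)\sg(H)=0\ ,$$
where $H$ runs over the taut induced subgraphs.

(b) If $G$ is an $n$-marked type, then
$$\sg_{\bx(1)}(G)-\sg_{\bx(0)}(G)=\sum_H\delta(H)\sg'(G/H)\sg(H)\ ,$$
where $H$ runs over the taut induced subgraphs with at most one marked vertex.
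\end{lemma}

{\bf Proof.} A uniformly random scheme on $G$ induces independent uniformly random schemes on $H$ and $G/H$. So it suffices to prove both identities for a fixed generic $\eps$.

(a) Suppose $G$ is realizable. Its realizations form a two-dimensional convex cone in $W_G$, whose closure contains no line since $G$ is connected. On a boundary ray, the edges of zero length form disjoint connected induced subgraphs $H_1,\dots,H_q$, $q\ge1$. These subgraphs and the quotient are realizable. Adding the bounds for their numbers of edges gives $2k-4\le2k-3-q$. Hence $q=1$, and $H=H_1$ and $G/H$ are taut.

Conversely, let $h_1$ and $h_0$ realize taut graphs $H$ and $G/H$. By (\ref{gen}) for $G/H$, a translate of $h_1$ extends to a solution $\tilde h_1$ of all the equations of $G$. Then $h_0+s\tilde h_1$ realizes $G$ for small $s>0$. Thus the nonzero summands correspond bijectively to the boundary rays, of which there are two or none.

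Consider the exact sequence $0\to W_{G/H}\to W_G\to W_H\to0$, and extend $\rho_{G/H}$ to $W_G$. Since $H$ has an odd number of edges, the summand is the sign of the basis $((L_e)_{e\in G},\rho_H,\rho_{G/H})$. The form $\rho_H$ vanishes on the boundary ray and is positive inside the cone, while $\rho_{G/H}$ is positive on the ray. So the two rays give opposite signs.

(b) The pairs $(h,\tau)$ realizing $G$ through $\bx(\tau)$ form an interval, possibly empty. We claim that it is bounded. Otherwise it has a recession direction $h\ne0$, which vanishes at the marked vertices. Identify all marked vertices, and contract the edges which have zero length for $h$. The quotient is realized by $h$ and has $k+1\ge2$ vertices, hence at most $2k-1$ edges. Each of its $k$ unmarked vertices comes from a set $S$ of unmarked vertices of $G$. This set receives $2|S|$ edges, at most $2|S|-2$ of which start in $S$. So the quotient has at least $2k$ edges, a contradiction.

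Suppose $q$ subgraphs are contracted at an endpoint of the interval. Each contains at most one marked vertex, because the points $x_j(\tau)$ are distinct. If the quotient has $m'$ unmarked vertices, then by (\ref{gen}) it has at most $2m'+1$ edges, and at most $2m'$ if $\tau\in\{0,1\}$. Counting edges as in (a), we find two cases. Either $q=0$ and $\tau\in\{0,1\}$, or $0<\tau<1$ and exactly one subgraph $H$ is contracted, and it is taut. As in (a), every nonzero summand comes from one such endpoint.

Orient the interval so that the $L_e$ followed by a positive coordinate on it form a positive basis. An inward coordinate at an endpoint is $\tau$, $1-\tau$ or $\rho_H$. Its sign is $\sg_{\bx(0)}(G)$, $-\sg_{\bx(1)}(G)$ or $\delta(H)\sg'(G/H)\sg(H)$, respectively. The signs at the two endpoints cancel. \proofend

\section{The refined multicuspidal invariant}

\subsection{Refined multiplicities of vertices of genus zero}\label{s21}
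Put $z=y^{1/2}$, $\K=\Q(z)$ and $[k]=(z^k-z^{-k})/(z-z^{-1})$. Let $\cO\subset\K$ be the ring of functions regular at $z=1$. The {\it quantum torus} $A$ is the $\K$-algebra with basis $X_a$, $a\in\Z^2$, and with product and trace
$$X_aX_b=z^{a\wedge b}X_{a+b},\qquad\tr X_0=1,\qquad\tr X_a=0\quad(a\ne0)\ .$$
Let $U=\sum u_aX_a$ be its general element.

\smallskip
{\it(1) Marked vertices.} Put $\kappa_2=1$ and $\kappa_r=\frac{r!}{6}(z+z^{-1})^{2-r}$ for $r\ge3$. Define
\begin{equation}f_r=\frac{\kappa_r}{r}\tr U^r,\qquad
\mu^+(a_1,\dots,a_r)=\partial_{u_{a_1}}\cdots\partial_{u_{a_r}}f_r\ .\label{fr}\end{equation}
This is the function $\mu_y^+$ of \cite{BS,Sh}; compare \cite[Proposition 1.2.1]{KSU}. Indeed, $\mu^+/\kappa_r$ is a sum over cyclic orders, and merging one of the $r$ pairs of neighbours gives the recursion of \cite[Section 2.2]{Sh}.

Fix integers $\br=(r_1,\dots,r_n)$, $r_j\ge2$. A marked vertex $p_j$ of genus zero has multiplicity $\mu^+$ of its directing vectors if its valency is $r_j$, and multiplicity $0$ otherwise.

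\smallskip
{\it(2) Unmarked vertices.} Introduce variables $t=(t_2,t_3,\dots)$ and put $t_1=1$. The variable $t_i$ records unmarked vertices of valency $i+2$. Define power series in $t$ by
\begin{equation}\phi(\lambda)=\sum_{i\ge1}\kappa_{i+1}t_i\lambda^i,\qquad
\gamma(\lambda)=\int_0^\lambda\frac{ds}{\phi'(s)},\qquad
K(\lambda,\nu)=\frac{(\lambda-\nu)^2}{\gamma(\lambda)-\gamma(\nu)}=\sum_{j,k}K_{jk}\lambda^j\nu^k\ .\label{K}\end{equation}
Thus $K/(\lambda-\nu)$ is the harmonic mean of $\phi'$ over $[\nu,\lambda]$. The coefficient of $\prod t_i^{m_i}$ in $K$ is a skew-symmetric homogeneous polynomial of degree $1+\sum(i-1)m_i$. For $\alpha,\beta\in A$ put
\begin{equation}\pi(\alpha,\beta)=\frac1{z-z^{-1}}\sum_{j,k}K_{jk}\tr(U^j\alpha U^k\beta)\ .\label{pi}\end{equation}
An unmarked vertex of genus zero, with incoming directing vectors $a,b$ and outgoing ones $c_1,\dots,c_i$, has multiplicity
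\begin{equation}w(a,b;c_1,\dots,c_i)=\partial_{u_{c_1}}\cdots\partial_{u_{c_i}}\pi(X_a,X_b)\big|_{U=0}\ .\label{w}\end{equation}
It is skew-symmetric in $a,b$, and it vanishes for $i=0$.

\begin{lemma}\label{first}
For $i\ge1$ we have
$$w(a,b;c_1,\dots,c_i)=t_i\,[a\wedge b]\,\mu^+(a+b,c_1,\dots,c_i)+(z-z^{-1})^2w'\ ,$$
where $w'\in\cO[t]$ has no constant or linear terms, and $w'=0$ for $i\le2$.
\end{lemma}

{\bf Proof.} Replacing $K$ by $\phi(\lambda)-\phi(\nu)$ in (\ref{pi}) gives $\tr(\phi(U)[\alpha,\beta])/(z-z^{-1})$, which yields the first summand. Modulo $(t)^2$ we have $\gamma=2\lambda-\phi$, so $K=\phi(\lambda)-\phi(\nu)$. The quotient $(K-\phi(\lambda)+\phi(\nu))/(\lambda-\nu)$ is symmetric and vanishes for $\lambda=\nu$. Hence $K-\phi(\lambda)+\phi(\nu)$ is divisible by $(\lambda-\nu)^3$. Each factor $\lambda-\nu$ replaces $\alpha$ by $[U,\alpha]$, and so contributes a factor $z-z^{-1}$. \proofend

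For instance, the first correction occurs at a five-valent vertex and equals
$$-\frac{t_2^2}{3}\left(\frac{z-z^{-1}}{z+z^{-1}}\right)^2\sum_{\sigma\in S_3}
[c_{\sigma1}\wedge a]\,[c_{\sigma2}\wedge(a+c_{\sigma1})]\,[c_{\sigma3}\wedge(a+c_{\sigma1}+c_{\sigma2})]\ .$$

\subsection{The invariance statement}
Given multiplicities $w(V)$ of all vertices, put
\begin{equation}RC^g_y(\Delta,\br,\bx)=\sum_G\frac{\sg_\bx(G)}{|\Aut G|}\prod_Vw(V)\ ,\label{RC}\end{equation}
where $G$ runs over the $n$-marked types of degree $\Delta$ and genus $g$. Automorphisms fix the marked vertices and may permute ends with equal vectors.

\begin{theorem}\label{main}
(1) With the multiplicities (\ref{fr}) and (\ref{w}), for all $\Delta$ and $\br$, the polynomial $RC^0_y(\Delta,\br,\bx)\in\cO[t]$ is the same for all configurations $\bx$ of distinct points.

(2) These multiplicities extend to vertices of positive genus so that $RC^g_y(\Delta,\br,\bx)$ is independent of $\bx$ for all $g$, $\Delta$ and $\br$. The multiplicity of a vertex lies in $\cO[t]$. It depends only on the genus of the vertex, on its incoming and outgoing directing vectors and, for $p_j$, on $r_j$. It is skew-symmetric in the two incoming vectors. At $t=0$, a vertex of positive genus has multiplicity zero unless it is a marked vertex with $r_j>2$.
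\end{theorem}

The invariant attached to numbers $m_2,m_3,\dots$ of unmarked vertices of valencies $4,5,\dots$ is the coefficient of $\prod t_i^{m_i}$ in $RC^g_y$.

\begin{remark}
Let $g=0$ and let $\bx$ be generic. By Lemmas \ref{tree} and \ref{first}, this coefficient counts the ordinary curves having the prescribed valencies with exactly the multiplicities of \cite{Sh}. The remaining terms come from types in which some multivalent vertices are merged, and they are divisible by $(z-z^{-1})^2$. If $\sum_{i\ge2}m_i\le1$, there are no such terms. Summing over the distinct permutations of $\br$, we then recover \cite[Theorem 2.7]{Sh}.

For $t=0$, $\br=(2,\dots,2)$ and $n=|\Delta|+g-1$, we get the Block-G\"ottsche invariant of genus $g$. Indeed, types with an oriented cycle cancel in pairs, as in the proof of Lemma \ref{lin} below. For the other types of nonzero multiplicity the determinant is nonzero at $\eps=0$. So their realizations converge to ordinary curves, in which no edge is contracted for generic $\bx$ by \cite[Section 4]{Mi}.
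\end{remark}

\subsection{A criterion for invariance}
Add odd variables $\xi_a$, $a\in\Z^2$, and put $\Xi=\sum\xi_aX_a$. Let $\cP$ be the space of possibly infinite linear combinations of monomials in the $u_a,\xi_a$ whose indices sum to zero. We allow coefficients which are power series in $t$ and in a new variable $\hbar$.

Elements of degree $0,1,2$ in $\xi$ are formal functions, vector fields and bivector fields on $A$. The vector field $U\mapsto v(U)$ corresponds to $\tr(v(U)\Xi)$. We regard elements of $A$ as covectors by means of the trace, and identify a bivector $\Pi$ with the element satisfying $\partial_{\xi_a}\partial_{\xi_b}\Pi=\Pi(X_a,X_b)$.

An edge $e=(i\to j)$ with vector $c$ defines an odd operator $\partial_e$ on $\cP^{\otimes k}$. It applies $\partial_{u_c}$ to the $i$-th factor and $\partial_{\xi_{-c}}$ to the $j$-th. For a list $G=(e_1,\dots,e_q)$ of edges connecting the vertices $1,\dots,k$, let $\partial_G$ be $\frac1{q!}\partial_{e_1}\cdots\partial_{e_q}$ followed by multiplication of the factors. Define odd graded symmetric operations
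$$\ell_k(P_1,\dots,P_k)=\sum_{H\ \text{taut}}\sg(H)\,\partial_H(P_1\otimes\dots\otimes P_k),\qquad k\ge2\ .$$
The variables of an output monomial play the role of ends, so its coefficient is a finite sum by Lemma \ref{fin}. The operation $\ell_2$ is the Schouten bracket; in particular, $\ell_2(V,\cdot)$ is the Lie derivative along a vector field $V$. For even $P$ put
$$Q(P)=\sum_{k\ge2}\frac{\hbar^{k-2}}{k!}\ell_k(P,\dots,P),\qquad
d_PR=\sum_{k\ge2}\frac{\hbar^{k-2}}{(k-1)!}\ell_k(R,P,\dots,P)\ ,$$
$$\{R,S\}_P=\sum_{k\ge2}\frac{\hbar^{k-2}}{(k-2)!}\ell_k(R,S,P,\dots,P)\ .$$
By the Leibniz rule, substituting $\partial_H$ into one argument of $\partial_{G'}$ gives a sum over the graphs $G\supset H$ with $G/H=G'$. So Lemma \ref{wall}(a) gives the first of the following identities, and the second is its linearization:
\begin{equation}d_PQ(P)=0,\qquad d_Pd_PR=\pm\{Q(P),R\}_P\ .\label{Linf}\end{equation}

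A bivector $\Pi$ and functions $F^{(r)}$, $r\ge2$, define multiplicities of all vertices. For a vertex $V$, take the coefficient of $\hbar^{g_V}$ in $\Pi(X_{a_V},X_{b_V})$, or in $F^{(r_j)}$ if $V=p_j$, and differentiate it at $U=0$ in the variables of the outgoing vectors.

\begin{proposition}\label{crit}
Suppose that $\Pi$ does not involve $\xi_0$, that $Q(\Pi)=0$, and that $d_\Pi F^{(r)}=0$ for all $r$. Then (\ref{RC}) is independent of $\bx$ for all $g$. If the hypotheses hold modulo $\hbar$, the conclusion holds for $g=0$.
\end{proposition}

{\bf Proof.} Put $\boldsymbol F=F^{(r_1)}\otimes\dots\otimes F^{(r_n)}$. The sum (\ref{RC}) is the coefficient of $\hbar^g\prod_{a\in\Delta}u_a$ in
$$Z(\bx)=\sum_m\frac{\hbar^{m-n+1}}{m!}\sum_G\sg_\bx(G)\,\partial_G(\boldsymbol F\otimes\Pi^{\otimes m})\ ,$$
where $G$ runs over the lists of $2m$ edges, two entering each unmarked vertex. Edges with $c_e=0$ contribute nothing, since $\Pi$ does not involve $\xi_0$. Along a segment of configurations, Lemma \ref{wall}(b) and the Leibniz rule give
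$$Z(\bx(1))-Z(\bx(0))=\sum_m\frac{\hbar^{m-n+1}}{m!}\sum_{G'}\sg'(G')\,\partial_{G'}
\Big(m\,\boldsymbol F\otimes Q(\Pi)\otimes\Pi^{\otimes(m-1)}+\sum_{j=1}^n\boldsymbol F_j\otimes\Pi^{\otimes m}\Big).$$
Here $G'$ has $2m+1$ edges, and $\boldsymbol F_j$ is $\boldsymbol F$ with $d_\Pi$ applied to the $j$-th factor. The two kinds of terms come from subgraphs $H$ without and with a marked vertex. The right-hand side vanishes. Finally, any two configurations of distinct points are joined by a broken line of such configurations. \proofend

\subsection{Proof of the invariance for rational curves}\label{s24}
Let $\pi_0(\alpha,\beta)=\tr(U[\alpha,\beta])/(z-z^{-1})$. This is the linear Poisson structure of the Lie algebra $A$, so $\ell_2(\pi_0,\pi_0)=0$.

Let $\lambda$ and $\nu$ act on $A$ as left and right multiplication by $U$. These operators commute and are adjoint to each other. Up to the factor $z-z^{-1}$, the bivectors $\pi_0$ and $\pi$ are given by the operators $\lambda-\nu$ and $K(\lambda,\nu)$. The formal change of coordinates $U\mapsto\gamma(U)$ has the self-adjoint differential $J=(\gamma(\lambda)-\gamma(\nu))/(\lambda-\nu)$. So the pull-back $\gamma^*\pi_0$ is given by
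$$J^{-1}\big(\gamma(\lambda)-\gamma(\nu)\big)J^{-1}=K(\lambda,\nu)\ .$$
Thus $\pi=\gamma^*\pi_0$, and $\ell_2(\pi,\pi)=0$. Since $K$ is divisible by $\lambda-\nu$, it annihilates $1$ and all powers of $U$. Hence $\pi$ does not involve $\xi_0$, and $\ell_2(\pi,f_r)=0$. Proposition \ref{crit} now gives Theorem \ref{main}(1). \proofend

\subsection{Proof of the invariance in positive genus}
We must extend $\pi$ and the $f_r$ to solutions of the equations of Proposition \ref{crit} to all orders in $\hbar$. We first do this at $t=0$.

It will be useful to replace $A$ by the algebra of $N\times N$ matrices over $A$. Then $u_a,\xi_a$ become matrices $U_a,\Xi_a$ of variables, the trace includes the matrix trace, and $\partial_e$ pairs the entry $(U_c)_{ij}$ with $(\Xi_{-c})_{ji}$, summing over $i,j$. The identities (\ref{Linf}) hold with the same proof.

\begin{lemma}\label{lin}
For every $N$ we have $Q(\pi_0)=0$.
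\end{lemma}

{\bf Proof.} The term $k=2$ vanishes by the Jacobi identity. Since $\pi_0$ is linear in $U$, at most one edge leaves each vertex. So $2k-3\le k$, and only $k=3$ remains. A realizable graph has no multiple edges, so $H$ is an oriented triangle.

Reverse its edges, replacing $c_e,v_e$ by $-c_e,-v_e$. The forms $L_e$, the realizations and $\sg(H)$ do not change. The form $\tr(\alpha[\beta,\beta'])$ is totally skew-symmetric, so each vertex changes sign. The three odd derivatives are permuted cyclically, which gives no sign. Hence the two orientations cancel. (For an oriented cycle of length $k$, the total sign is again $(-1)^k(-1)^{k-1}=-1$.) \proofend

Write $d_{\pi_0}=d=\sum_{i\ge0}\hbar^id_i$. By (\ref{Linf}) and Lemma \ref{lin}, $d^2=0$. The operator $d_i$ raises the degree in $\xi$ by one and lowers the degree in $u$ by $i$.

\begin{lemma}\label{lift}
Let $N=1$, and let $f\in\Q[\tr U,\tr U^2,\dots]$ be homogeneous of degree $r$ in $u$. There are functions $F_0=f,F_1,\dots,F_r\in\cP$ with coefficients in $\cO$, with $F_j$ homogeneous of degree $r-j$, such that $d\big(\sum\hbar^jF_j\big)=0$.
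\end{lemma}

{\bf Proof.} {\it Step 1: trace expressions.} Let $\cT$ be the space of possibly infinite combinations of formal products of matrix traces of nonempty words in the letters $U_a,\Xi_a$, with the indices in each product summing to zero. The only relations are graded cyclic symmetry and graded commutativity.

On such a product, $\partial_e$ acts by cutting and joining words, an empty word giving the factor $N$. So $d_i$ acts on $\cT$ with coefficients polynomial in $N$. By Lemma \ref{fin}, each output product receives contributions from finitely many input products. Products of traces of total length $k$ are linearly independent for $N\ge k$: by polarization, this is the independence of the permutations acting on $(\K^N)^{\otimes k}$. Therefore $d^2=0$ holds in $\cT$ identically in $N$. Now put $N=1$ in the coefficients, keeping the traces formal. We obtain a complex $\cT$ and a map $\cT\to\cP$ commuting with $d$.

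Let $\iota$ be the involution $a\mapsto-a$ on indices. It preserves $\pi_0$. It also preserves $\sg(H)$, since it changes the signs of all $2k-2$ forms $L_e,\rho_H$. Hence $\iota$ commutes with $d$.

\smallskip
{\it Step 2: every $\iota$-invariant $d_0$-cocycle in $\cT$, homogeneous in $U$ and linear in $\Xi$, has the form}
\begin{equation}d_0F+p\cdot\tr\Xi,\qquad p\in\K[\tr U,\tr U^2,\dots]\ .\label{H1}\end{equation}
Up to signs, $(z-z^{-1})d_0$ is the derivation $U\mapsto[U,\Xi]$, $\Xi\mapsto\Xi^2$. So $(\cT,d_0)$ is dual to the part of total index zero in the complex $\Sym\big(\bigoplus_{k\ge0}C^{(k)}\big)$. Here $C^{(k)}$ is spanned by the nonempty cyclic words of elements of $A$ with $k$ letters of kind $U$ and any number of letters of kind $\Xi$. It is graded by the latter number. The differential multiplies two adjacent letters which are not both of kind $U$.

We use the Hochschild homology of the quantum torus \cite{Wa}: $HH_0(A)=A/[A,A]=\K$, and $HH_1(A)=\K^2$ is spanned by the classes of $X_{-a}\otimes X_a$, which are additive in $a$. Thus $\iota$ acts by $1$ on $HH_0(A)$ and by $-1$ on $HH_1(A)$.

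For $k=0$ we have $H_0=0$ and $H_1=A/[A,A]$, dual to $\tr\Xi$. For $k\ge1$, let $B$ be the bar resolution of the bimodule $A$. The $k$-fold product $B\otimes_A\dots\otimes_AB$ is again a free bimodule resolution of $A$. Its quotient by commutators with $A$ therefore computes $HH_*(A)$, and $C^{(k)}$ is the complex of $\Z/k$-coinvariants of this quotient. So $H_0(C^{(k)})=\K$ is dual to $\tr U^k$, and $\iota=-1$ on $H_1(C^{(k)})$. Homology commutes with $\Sym$ in characteristic zero, which gives (\ref{H1}).

\smallskip
{\it Step 3: a solution over $\K$.} Start with $F_0=f$, for which $d_0F_0=0$. Suppose that $\iota$-invariant $F_0,\dots,F_{j-1}\in\cT$ solve the equation modulo $\hbar^j$. Then $O_j=\sum_{i=1}^jd_iF_{j-i}$ is an invariant $d_0$-cocycle, so $O_j=-d_0F_j+p\cdot\tr\Xi$ for some $F_j$ and $p$.

The operator $\partial=\sum_i\partial/\partial(\Xi_0)_{ii}$ has constant coefficients, so it is a derivation of every $\ell_k$. It annihilates $\pi_0$ and all functions. Hence $\partial d_iF=0$ for every function $F$; as in Step 1, this holds in $\cT$. Since $\partial(p\cdot\tr\Xi)=p$, we get $p=0$. We replace $F_j$ by its $\iota$-invariant part and continue. For $j>r$ we have $O_j=0$ by degree.

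\smallskip
{\it Step 4: removing the poles at $z=1$.} First, the pole orders of the coefficients of each $F_j$ are bounded. By induction this holds for $O_j$, because the matrix entries of $(z-z^{-1})^{i+1}d_i$ on $\cT$ lie in $\cO$. So the functional $F_j$ has bounded pole order on boundaries defined over $\cO$. Over $\cO$ we have $A/[A,A]=\cO\oplus\bigoplus_{a\ne0}\cO/(z-1)$. The argument of Step 2 then shows that, in each degree in $U$, the zeroth homology is the sum of a finitely generated module and a module annihilated by $z-1$. This gives the bound.

Now pass to $\cP$, where all $d_i$ have coefficients in $\cO$. Suppose that $F_0,\dots,F_{j-1}$ are regular and $F_j$ has pole order $M>0$. The value of $(z-1)^MF_j$ at $z=1$ is annihilated by $d_0|_{z=1}$. It is thus a symmetric multilinear form on Laurent polynomials, invariant under the bracket $\{X_a,X_b\}=(a\wedge b)X_{a+b}$. The coordinate ring of a symmetric power of $(\C^*)^2$ is generated by sums of a function over the factors, so this form is a Poisson trace on that symmetric power.

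By \cite[Theorem 1.1.1]{ES}, these Poisson traces are spanned by symmetrized products of the forms $\alpha_1\otimes\dots\otimes\alpha_k\mapsto\tr(\alpha_1\cdots\alpha_k)$. So our form is the value at $z=1$ of some $p\in\Q[\tr U,\tr U^2,\dots]$ of degree $r-j$. Apply Step 3 to $p$, multiply the result by $\hbar^j(z-1)^{-M}$, and subtract it from our solution. This lowers the pole order of $F_j$, and the later terms still have bounded pole order. After finitely many steps no poles remain. \proofend

{\bf Proof of Theorem \ref{main}(2).} We lift the change of coordinates of Section \ref{s24} to all orders in $\hbar$. Put $\gamma_s=\lambda+s(\gamma-\lambda)$, and expand
$$\eta_s=\frac{\gamma-\lambda}{\gamma_s'}=\sum_{j\ge1}e_j(s)\gamma_s^j,\qquad
\lambda^r=\sum_{j\ge1}b_{rj}\gamma^j\ .$$
Consider the following system for a bivector $\Pi$ and functions $\Phi_j$, $j\ge1$, depending on $s$:
\begin{equation}\dot\Pi=d_\Pi V,\qquad\dot\Phi_j=\{V,\Phi_j\}_\Pi,\qquad
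V=\tr(\eta_s(U)\Xi)+\Big(\sum_je_j(s)\Phi_j-\tr\eta_s(U)\Big)\xi_0\ .\label{flow}\end{equation}
At $s=0$ we take $\Pi=\pi_0$, and for $\Phi_j$ the extension of $\tr U^j$ given by Lemma \ref{lift}. As $V$ vanishes at $t=0$, induction on the degree in $t$ gives a unique solution. The coefficient of each monomial in $t$ is polynomial in $s$ and defined over $\cO$.

Assign degrees $\deg u_a=\deg\hbar=1$, $\deg\xi_a=0$, $\deg t_i=1-i$. The operation $\hbar^{k-2}\ell_k$ has degree $1-k$. So $\Pi$ and $V$ are homogeneous of degree $1$, and $\Phi_j$ is homogeneous of degree $j$. In particular, the coefficient of each monomial in $u,\xi,\hbar$ lies in $\cO[t]$.

Let $P=\Pi+\epsilon\Phi_j$, where $\epsilon$ is even and $\epsilon^2=0$. Then $\dot P=d_PV$, and (\ref{Linf}) gives
$$\frac d{ds}Q(P)=d_Pd_PV=\pm\{Q(P),V\}_P\ .$$
This equation is linear in $Q(P)=Q(\Pi)+\epsilon\,d_\Pi\Phi_j$, which vanishes at $s=0$ by Lemmas \ref{lin} and \ref{lift}. Hence $Q(\Pi)=0$ and $d_\Pi\Phi_j=0$ for all $s$.

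Next, $\partial=\partial_{\xi_0}$ is a derivation of all $\ell_k$, and $\partial V=\sum e_j\Phi_j$ is annihilated by $d_\Pi$. Therefore $\frac d{ds}\partial\Pi=\pm\{V,\partial\Pi\}_\Pi$. Since $\partial\pi_0=0$, we get $\partial\Pi=0$.

The family of maps $U\mapsto\gamma_s(U)$ is generated, in the source, by the vector field $\eta_s(U)$. So modulo $\hbar$ the system (\ref{flow}) is solved by $\Pi=\gamma_s^*\pi_0$ and $\Phi_j=\tr\gamma_s(U)^j$, for which the last summand of $V$ vanishes. Take $s=1$ and put $F^{(r)}=\frac{\kappa_r}r\sum_jb_{rj}\Phi_j$. By uniqueness, $\Pi\equiv\pi$ and $F^{(r)}\equiv f_r$ modulo $\hbar$. So the vertices of genus zero have the multiplicities of Section \ref{s21}, and Proposition \ref{crit} gives the invariance.

Finally, at $t=0$ we have $\Pi=\pi_0$, and $F^{(2)}-f_2$ is a combination of $\hbar u_0$ and $\hbar^2$. These monomials correspond to no vertex of a type, which proves the last assertion. \proofend

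\section{On refined count of ordinary rational curves}
In genus zero our count differs from that of \cite{Sh} in two ways: it includes vertices at infinity, and it includes merged vertices. We show that the former are unavoidable if one keeps the multiplicities of \cite{Sh}, and that the latter can be avoided if one changes them.

\smallskip
{\bf(1)} Consider a cell of the moduli space of marked curves which the evaluation map embeds as an open subset of a hyperplane. A multiplicity of ordinary curves is {\it locally invariant} if, for each such cell, the adjacent top-dimensional cells mapped to the two sides of the hyperplane have equal total multiplicities. This is the property verified in \cite{Sh}.

\begin{theorem}\label{nogo}
Consider regular rational curves with six ends, three bivalent marked vertices and two unmarked vertices. Give the vertices of valency at most four the multiplicities of \cite{Sh}. Give the five-valent vertices arbitrary multiplicities in a field containing $\K$, depending on their incoming and outgoing directing vectors. Then, for some degree $\Delta$, the product of the vertex multiplicities is not locally invariant.
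\end{theorem}

{\bf Proof.} Suppose the contrary, and extend scalars to the given field. Multiply the multiplicity of each unmarked vertex by $\sign(a\wedge b)$, and extend it by zero to collinear $a,b$. As in (\ref{w}), we get a bivector $\widehat\pi$ of degree at most three in $U$. For $D\in A$, define a vector field $H_D$ by $\tr(H_D\beta)=(z-z^{-1})\widehat\pi(D,\beta)$. Then
$$H_D(U)=[U,D]+\kappa_3[U^2,D]+S_D(U)\ ,$$
where $S_D$ is cubic in $U$ and linear in $D$.

Take the cell of curves with one six-valent vertex, marked ends $a,b,c$ and unmarked ends $c_1,c_2,c_3$. Let $a,b$ be positive multiples of $(1,0)$, let each $c_i$ have second coordinate $1$, and let $c$ have second coordinate $-3$. This cell is embedded in the hyperplane on which $x_1-x_2$ is horizontal. By Lemmas \ref{tree} and \ref{wall}(b), local invariance at it means that the coefficient of $\xi_a\xi_b\xi_cu_{c_1}u_{c_2}u_{c_3}$ in $\ell_2(\widehat\pi,\widehat\pi)$ is zero.

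Put $X=X_{(1,0)}$ and $Y=X_{(0,1)}$, so that $XY=yYX$. Since $\widehat\pi(X_a,X_b)=0$, these equations say that the cubic part of the commutator $[H_D,H_{D'}]$ vanishes at $U=Yf(X)$. Here $f$ is any Laurent polynomial, and $D,D'$ are any polynomials in $X$ without constant term.

Let $R$ be the ring of symmetric Laurent polynomials in $q_1,q_2,q_3$. It is spanned by the products $\psi=f(q_1)f(q_2)f(q_3)$. Write $S_D(Yf)=Y^3\widetilde f(X)$. Then $\psi\mapsto\widetilde f(1)$ extends to a linear functional $\omega_D$ on $R$. Put $D_j=D(y^j)$, $o=(1,y,y^2)$, and
$$\chi_D=\sum_{i=1}^3\big(D(q_i)-D(yq_i)\big)-D_0+D_3\in R\ ,$$
$$C(D,D')=(D_1-D_2)(D_0'-D_3')-(D_1'-D_2')(D_0-D_3)\ .$$
We have $[Y^kf,D]=Y^k(D(X)-D(y^kX))f$. For $U=Yf$ we also have
$$U^3=Y^3f(X)f(yX)f(y^2X),\qquad U^{3-j}DU^j=U^3D(y^jX)\ .$$
Substituting these into the commutator and putting $X=1$, we obtain
\begin{equation}\omega_{D'}(\chi_D\psi)-\omega_D(\chi_{D'}\psi)+\kappa_3^2\,C(D,D')\,\psi(o)=0
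\qquad\text{for all }\psi\in R\ .\label{obs}\end{equation}

Every $\chi_D$ vanishes at $o$. With $E_j=y^j\frac{dD}{dX}(y^j)$, its differential there is $\sum_i(E_{i-1}-E_i)\,dq_i/q_i$. The eight numbers $D_j,E_j$, $0\le j\le3$, can be prescribed arbitrarily. So we can choose $D^{(1)},\dots,D^{(5)}$ such that, for $\chi_i=\chi_{D^{(i)}}$, the differentials of $\chi_1,\chi_2,\chi_3$ at $o$ are independent, those of $\chi_4,\chi_5$ vanish, and $C(D^{(4)},D^{(5)})=1$.

The coordinates of $o$ are distinct, so the quotient by $S_3$ is \'etale at $o$. Hence $\chi_1,\chi_2,\chi_3$ generate the maximal ideal of the local ring of $R$ at $o$, and $\chi_4,\chi_5$ lie in its square. Clearing denominators, we get relations $\sum\alpha_i\chi_i=\sum\beta_i\chi_i=0$ in $R$ with
$$(\alpha_i(o))=(0,0,0,1,0),\qquad(\beta_i(o))=(0,0,0,0,1)\ .$$
Apply (\ref{obs}) with $D=D^{(i)}$, $D'=D^{(j)}$, $\psi=\alpha_i\beta_j$, and sum over $i,j$. The first two terms sum to zero, and we are left with $\kappa_3^2=0$, a contradiction. \proofend

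{\bf(2)} Order $\Z^2$ lexicographically, and put $\langle a\rangle=\max(a,-a)$. For $i\ge1$ define
$$\widetilde w(a,b;c_1,\dots,c_i)=\frac1{(i-1)!}\sum_{\sigma\in S_i}[c_{\sigma1}\wedge a]
\prod_{j=2}^iz^{c_{\sigma j}\wedge\langle a+c_{\sigma1}+\dots+c_{\sigma(j-1)}\rangle}\ .$$
By the balancing condition, this Laurent polynomial equals $[a\wedge b]$ for $i=1$, and it equals $a\wedge b$ at $z=1$.

\begin{theorem}\label{exact}
The function $\widetilde w$ is skew-symmetric in $a,b$. Use it in place of $w$ in (\ref{RC}), and sum only over the rational types whose unmarked vertices consist of $m_i$ vertices of valency $i+2$ for each $i\ge1$. For any numbers $m_i$, the result is independent of $\bx$. For nonresonant $\Delta$ and generic $\bx$, it is a count of ordinary tropical curves with these valencies.
\end{theorem}

{\bf Proof.} Write $x=x_++x_-$ for the decomposition of $A$ into the subalgebras spanned by the $X_a$ with $a\ge0$ and with $a<0$. Define a field of operators $\cN=\cN_U$, with adjoint $\cN^*$, by
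$$\cN_Ux=Ux_++x_-U,\qquad\cN^*\alpha=\alpha U+[U,\alpha]_+\ .$$
Put $\pi_k(\alpha,\beta)=\tr(\cN^k([U,\alpha])\beta)/(z-z^{-1})$. The coefficients of $\pi_{i-1}$ are $(i-1)!\,\widetilde w$. (The bivector $\pi_1$ is a quadratic bracket of the kind introduced in \cite{STS}.)

We use the hierarchy theorem of \cite{KM}, whose proof is a formal tensor computation. It says that the $\pi_k$ are skew-symmetric and satisfy $\ell_2(\pi_j,\pi_k)=0$ for all $j,k$, under the following three conditions.

First, $\cN$ must intertwine $\pi_0$ with $\cN^*$. Indeed, for $x=[U,\alpha]$ we have $[U,\cN^*\alpha]=xU+[U,x_+]=\cN x$.

Second, the Nijenhuis torsion must vanish. On constant vectors $x,v$ this means
$$\cN_{\cN_Ux}v-\cN_{\cN_Uv}x=\cN_U(\cN_xv-\cN_vx)\ .$$
Both sides equal $U[x_+,v_+]+[v_-,x_-]U$.

Third, the brackets of one-forms must satisfy
$$[\alpha,\beta]_{\pi_1}=[\cN^*\alpha,\beta]_{\pi_0}+[\alpha,\cN^*\beta]_{\pi_0}-\cN^*[\alpha,\beta]_{\pi_0}\ .$$
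It suffices to check this for constant $\alpha,\beta$. Drop the factor $(z-z^{-1})^{-1}$, and put $x=[U,\alpha]$, $v=[U,\beta]$. The left-hand side is the differential of $\tr(xU\beta-x_+v)$. The right-hand side is
$$[\alpha U+x_+,\beta]-\alpha v-[v,\alpha]_++[\alpha,\beta U+v_+]+\beta x+[x,\beta]_+-[\alpha,\beta]U-[U,[\alpha,\beta]]_+\ .$$
Both equal $[\alpha,U\beta-v_-]+\beta x+[x_+,\beta]$.

Thus $\sum_{i\ge1}t_i\pi_{i-1}/(i-1)!$ is a Poisson bivector. It annihilates $1$ and all powers of $U$, so Proposition \ref{crit} applies in genus zero with the functions $f_r$. The bivector is linear in the $t_i$, and the number $n-1$ of unmarked vertices is fixed. Hence the coefficient of $\prod_{i\ge2}t_i^{m_i}$ is the sum in question. The last assertion follows from Lemma \ref{tree}. \proofend

Theorem \ref{nogo} concerns extensions of the multiplicities of \cite{Sh} only. We leave open whether other vertex multiplicities give an analogue of Theorem \ref{exact} with ordinary curves in all degrees.

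\end{document}
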